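\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Expt}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}{\triangleq}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Esp}{E_{\mathrm{sp}}}

\begin{document}

\title{Simultaneous Optimality of Horizon-Free Feedback Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequential horizon-free feedback scheme, such as posterior matching, sends an infinite bit sequence without knowing when the receiver will stop or how many bits it will read. We ask whether one such scheme can match, at many rates at once, the best block codes designed separately for each length and rate. For adversarial bit flips it can, at every rate. We construct one deterministic scheme that, for every $n$ and every pattern of $\delta n$ errors, delivers the first $nC_2(\delta)-o(n)$ bits correctly, where $C_2$ is the Berlekamp--Zigangirov capacity curve. For the binary symmetric channel we find the optimal exponents of all moments of the decoding resolution among capacity-achieving horizon-free schemes. One scheme attains them all, and meets the sphere-packing bound at every rate above an explicit threshold that lies below the critical rate. Finally, on every discrete memoryless channel whose cutoff rate is less than its capacity, one scheme attains the reliability function on a whole interval of rates below capacity. The three constructions share a potential function defined on pairs of nodes of a growing message tree.
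\end{abstract}

\section{Introduction}
Horstein's scheme \cite{horstein} and its generalization, the posterior matching (PM) scheme of Shayevitz and Feder \cite{pm}, require neither a block length nor a rate. The transmitter describes an infinite bit sequence, and the receiver chooses when to stop and how long a prefix to read. In \cite{simple}, Shayevitz and Feder gave a short proof that a randomized version of PM achieves capacity in this setting. Their analysis fixes the error probability. A receiver that reads fewer bits should enjoy an exponentially small error probability, and it is natural to ask whether it can have the \emph{optimal} exponent, even though the transmitter was never told the rate.

The sharp results on feedback reliability that we know of concern codes designed for a given operating point. Against adversarial bit flips, Berlekamp \cite{berlekamp} and Zigangirov \cite{zig76} found the largest rate for each prescribed error fraction. For random noise, the schemes of Zigangirov \cite{zig70}, D'yachkov \cite{dyachkov} and Burnashev \cite{burn88} improve on the exponents known without feedback, and Zong \cite{zong} recently characterized the fixed-length reliability function of every discrete memoryless channel (DMC), in general through a limit of games. Li and El Gamal \cite{li} showed that a fixed-rate variant of PM comes within $O((C-R)^3)$ of the sphere-packing exponent. Sahai's streaming codes \cite{sahai} have no horizon, but are built for a known arrival rate. Adaptation to an unknown noise level is possible with common randomness and a vanishing error probability \cite{empirical,eswaran}. The tradeoff between the exponents of several layers of bits is known when the decoding time may be random \cite{borade,uep}, whereas our receiver must be able to answer at any given time.

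In this paper we show that ignorance of the rate and the horizon often costs nothing, and for the binary symmetric channel (BSC) we locate the point at which it starts to cost. A single binary scheme attains the entire Berlekamp--Zigangirov curve. On the BSC, a single scheme attains the sphere-packing exponent from capacity down to below the critical rate, and it protects the first bit as well as any capacity-achieving horizon-free scheme can. On a general DMC, a single scheme is optimal at all sufficiently high rates.

Several ingredients have earlier sources. Splitting messages according to a power of their likelihood goes back to \cite{zig70,dyachkov}. Our encoder follows the gradient of a soft maximum, which is the exponential-weights form \cite{cbl} of Blackwell's approachability strategy \cite{blackwell}. Large groups of messages are also treated separately from individual competitors in \cite{zong}. The first stage of our BSC converse is akin to the ``red-alert'' bound of \cite{borade}. The main new ingredient is a potential that treats all depths of the message and all rates together.

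\section{Preliminaries}
\subsection{Definitions and Basic Lemmas}
Logarithms are to base $2$, and $h$ is the binary entropy function. For a distribution $P$ on a finite set $\cX$ and a function $f\geq 0$, write
\begin{align*}
\|f\|_{P,\sigma}\dfn\Big(\sum_x P(x)f(x)^{1/\sigma}\Big)^{\sigma}\quad(\sigma>0),\qquad \|f\|_{P,0}\dfn\max_{x:P(x)>0}f(x).
\end{align*}
For a DMC $W$ with alphabets $\cX,\cY$ and capacity $C$, let
\begin{align*}
E_0(\rho,P)\dfn-\log\sum_y\|W(y|\cdot)\|_{P,1+\rho},\qquad E_0(\rho)\dfn\max_PE_0(\rho,P),\qquad \Esp(R)\dfn\sup_{\rho\geq0}\,[E_0(\rho)-\rho R].
\end{align*}
The function $E_0(\cdot,P)$ is analytic, concave and nondecreasing. It vanishes at $0$, where its slope is the mutual information \cite{gallager}. Hence $E_0(\rho)/\rho$ is nonincreasing, and tends to $C$ as $\rho\to0$.

\begin{lemma}[Sphere packing with feedback \cite{nakiboglu}]\label{lem:sp}
If $\lim_{\rho\to\infty}E_0(\rho)/\rho<R<C$, then every length-$n$ feedback code with at least $2^{nR}$ equiprobable messages has error probability at least $2^{-n\Esp(R)-o(n)}$.
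\end{lemma}

Let $(\Omega,\lambda)$ be a finite measure space, and let $T:\Omega\to[-\infty,\infty)$ be measurable and bounded above. The \emph{soft maximum} of $T$ with parameter $\eta>0$ is
\begin{align*}
S_\eta(T)\dfn\eta^{-1}\log\int2^{\eta T}d\lambda .
\end{align*}
When it is finite, the \emph{Gibbs distribution} $\Gamma$ is the probability measure with density proportional to $2^{\eta T}$.

\begin{lemma}\label{lem:soft}
\begin{enumerate}[label=(\roman*)]
\item If $\Delta$ takes values in an interval of length $l$, then $S_\eta(T+\Delta)\leq S_\eta(T)+\Expt_\Gamma\Delta+\eta l^2$.
\item If $0<\eta'<\eta$, then $S_{\eta'}(T)\leq S_\eta(T)+(1/\eta'-1/\eta)\log\lambda(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is Hoeffding's lemma applied to $\Expt_\Gamma2^{\eta\Delta}$. The second is H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $0<a\leq1/2$. Finitely many nonnegative weights that sum to $1$, none exceeding $1-a$, can be divided into at most three classes, each of total weight at most $1-a$. If $a\leq1/3$, two classes suffice.
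\end{lemma}
\begin{proof}
If some weight is at least $a$, separate it from the rest. Otherwise, collect weights until their sum first reaches $a$. This sum lies in $[a,2a)$, which settles the case $a\leq1/3$. In general, put the last weight collected in a class of its own.
\end{proof}

\subsection{Setup}
The message is an infinite bit sequence $\Theta$. A \emph{horizon-free scheme} specifies each input $X_t$ as a function of $(\Theta,Y^{t-1})$, and for each $n$ an infinite bit sequence $\hat\Theta_n$ as a function of $Y^n$. Its performance is described by
\begin{align*}
K_n\dfn\text{the number of leading bits on which $\hat\Theta_n$ and $\Theta$ agree}.
\end{align*}
A receiver that reads $k$ bits at time $n$ is correct exactly when $K_n\geq k$. If $\Theta$ is viewed as a message point in $[0,1]$, the \emph{resolution} $2^{-K_n}$ bounds the estimation error.

We consider two kinds of channels. On the \emph{$q$-ary adversarial channel}, $\cX=\cY=\{0,\ldots,q-1\}$, the message and the outputs are arbitrary, and $e_n$ is the number of times $t\leq n$ with $Y_t\neq X_t$. On a DMC, the bits of $\Theta$ are i.i.d.\ and uniform, and a scheme is \emph{capacity-achieving} if $\Pr(K_n<nR)\to0$ for every $R<C$. By Markov's inequality,
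\begin{align}\label{eq:markov}
\Pr(K_n<nR)\leq2^{\rho nR}\,\Expt2^{-\rho K_n},\qquad\rho>0.
\end{align}
All the schemes we construct are deterministic. Our converse for the BSC also allows common randomness, as in \cite{simple}.

\subsection{The Tree Scheme}
The construction has the following parameters: a weight $\omega(y|x)\in[0,1]$, an indicator $\nu\in\{0,1\}$, a number $\alpha\in(0,1/2]$, and a nondecreasing Lipschitz function $F:[0,\rho_0]\to[0,\infty)$. We write $F^*\dfn F(\rho_0)$. On a DMC, $\omega=W$ and $\nu=1$. On the adversarial channel, $\omega(y|x)$ is $1$ for $y=x$ and $1/2$ otherwise, and $\nu=0$. Implicit constants depend only on these parameters and the alphabets.

Let $k_g\dfn g^3$ and $b_g\dfn k_{g+1}-k_g$. A \emph{cell} of \emph{generation} $g$ consists of a \emph{root}, which is a string of $k_g$ bits, and a set of \emph{words}, each extending the root by $b_g$ bits. At all times, every message has exactly one word of one cell as a prefix. Messages with the same word $s$ have produced the same inputs $x_i$ so far, and thus share a \emph{likelihood} $L(s)=\prod_i\omega(y_i|x_i)$. The words of a cell are divided into \emph{levels} according to their likelihood. Initially there is one cell, of generation $0$, with the words $0$ and $1$. Step $t$ has three parts.
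\begin{enumerate}
\item \emph{Opening.} Every word in a level of fewer than $2t$ words is removed from its cell. It becomes the root of a \emph{child} cell of the next generation, which contains all its extensions of the appropriate length. This is one \emph{round}, and rounds are repeated until no such level remains. Cells that become empty are kept.
\item \emph{Selection.} An input distribution $P_v$ is chosen for each cell $v$, as a function of $y^{t-1}$. The rules are given in Section~\ref{sec:proof}.
\item \emph{Matching.} Let $x_v$ be a most likely letter under $P_v$. In a level of $v$ with $N$ words, each letter $x\neq x_v$ with $P_v(x)\geq1/t$ is assigned to $\lfloor NP_v(x)\rfloor$ words, and $x_v$ is assigned to the rest. The transmitter sends the letter assigned to its word.
\end{enumerate}
All ties are broken by fixed rules, so both terminals know the cells. Since $N\geq2t$, the number $N_x$ of words of a level that are assigned $x$ satisfies
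\begin{align}\label{eq:round}
N_x\leq\big(1+|\cX|^2/t\big)NP_v(x),\qquad\text{and either }N_x=0\text{ or }N_x\geq\frac{N}{2t|\cX|}.
\end{align}
The tree stays small, as the next lemma shows. It is proved in the appendix.

\begin{lemma}\label{lem:size}
Step $t$ has at most $2+\log t$ rounds, and gives each cell at most $2t^{1+|\cX||\cY|}$ children. Up to step $n$, all generations are $O((n\log n)^{1/3})$, and the logarithm of the number of cells is $O(n^{1/3}\log^{4/3}n)$.
\end{lemma}

\subsection{Scores and Decoding}
Set
\begin{align*}
\eta_t\dfn t^{-1/3},\qquad \Lambda_t\dfn\frac{2|\cX||\cY|+8}{\alpha\eta_t}\log(t+1).
\end{align*}
During step $t$, the \emph{scores} of a cell $v$ of generation $g$ are
\begin{align*}
a_v(\rho)\dfn(\nu+\rho)\log\sum_{s\in v}L(s)^{1/(\nu+\rho)}-\nu k_{g+1}-g\Lambda_t\quad(0\leq\rho\leq\rho_0),\qquad m_v\dfn a_v(0).
\end{align*}
The first summand is read as $\log\max_sL(s)$ when $\nu+\rho=0$, and as $-\infty$ for an empty cell. Since $v$ has at most $2^{b_g}$ words,
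\begin{align}\label{eq:am}
m_v\leq a_v(\rho)\leq m_v+\rho b_g .
\end{align}
To decode at time $n$, the receiver performs the opening of step $n+1$ and finds a cell with the largest $m_v$. The estimate $\hat\Theta_n$ is the root of that cell, followed by zeros.

\section{Main Results}
We begin with adversarial errors. Let $B_q(\delta)\dfn\log q-h(\delta)-\delta\log(q-1)$ be the Hamming bound, and let
\begin{align*}
\tau(\rho)\dfn\min_{\delta}\,[\delta+\rho B_q(\delta)]=-\rho\log\frac{1+(q-1)2^{-1/\rho}}{q}.
\end{align*}
This function increases from $0$ to $1-1/q$. Define $\tau_q\dfn\frac{q-1}{2q-1}$, let $\rho_q$ solve $\tau(\rho_q)=\tau_q$, and put
\begin{align*}
C_q(\delta)\dfn\sup_{0<\rho\leq\rho_q}\frac{\tau(\rho)-\delta}{\rho},\qquad0\leq\delta\leq\tau_q.
\end{align*}
The graph of $C_q$ follows $B_q$, and then the tangent to $B_q$ through $(\tau_q,0)$. For $q=2$ we have $2^{-1/\rho_2}=\sqrt5-2$, and
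\begin{align}\label{eq:BZ}
C_2(\delta)=\begin{cases}1-h(\delta),&0\leq\delta\leq\frac{3-\sqrt5}{4},\\[2pt](1-3\delta)\log\frac{1+\sqrt5}{2},&\frac{3-\sqrt5}{4}\leq\delta\leq\frac13.\end{cases}
\end{align}

\begin{theorem}\label{thm:adv}
Consider the $q$-ary adversarial channel, $q\geq2$.
\begin{enumerate}[label=(\roman*)]
\item There is a horizon-free scheme such that for every $n\geq2$, every message, and every output sequence with $e_n\leq\tau_qn$,
\begin{align*}
K_n\geq nC_q(e_n/n)-O(n^{2/3}\log^3n).
\end{align*}
\item Suppose a horizon-free scheme guarantees $K_n\geq n\log q-o(n)$ whenever $e_n=0$. Then for every $\delta>\tau_q$ and all large $n$, some message and output sequence have $e_n\leq\delta n$ and $K_n=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The function \eqref{eq:BZ} is the largest asymptotic rate of binary feedback codes that correct $\delta n$ errors when $n$ and $\delta$ are \emph{known} \cite{berlekamp,zig76}. So for $q=2$, one scheme is optimal for all error fractions and all lengths. For $q\geq3$, part (ii) and the Hamming bound show that $C_q$ is the largest convex rate guarantee available to a scheme that has full rate in the absence of errors.
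\end{remark}

\begin{remark}
Run the binary scheme over a BSC with crossover probability $p<1/2$. If $R=1-h(\delta)$ with $p<\delta\leq\frac{3-\sqrt5}{4}$, the event $K_n<nR$ requires $n\delta-o(n)$ flips, and this has exponent $\Esp(R)$. Hence the scheme attains the reliability function at every rate between $0.297$ and capacity, without knowing the channel either.
\end{remark}

When $p$ is known, more can be said. Fix $0<p<1/2$, write $\bar p=1-p$, and let
\begin{align*}
\mu(a)\dfn-\log\big(p^a\bar p^{\,1-a}+p^{1-a}\bar p^{\,a}\big),\qquad D\dfn\mu(1/2)=-\log\big(2\sqrt{p\bar p}\big).
\end{align*}
The function $\mu$ is strictly concave, symmetric about $1/2$, and zero at $0$. So there is a unique $\alpha_p\in(0,1/2)$ with
\begin{align}\label{eq:Estar}
\mu(\alpha_p)=(1-\alpha_p)D\dfn E^*.
\end{align}
As $E_0$ increases from $0$ to $D$, there is a unique $\rho^*$ with $E_0(\rho^*)=E^*$.

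\begin{theorem}\label{thm:bsc}
Consider the BSC with crossover probability $p$.
\begin{enumerate}[label=(\roman*)]
\item There is a capacity-achieving horizon-free scheme such that for every $\rho>0$,
\begin{align*}
\Expt2^{-\rho K_n}\leq2^{-n\min\{E_0(\rho),E^*\}+O(n^{2/3}\log^2n)}.
\end{align*}
For this scheme, $-\frac1n\log\Pr(K_n<nR)\to\Esp(R)$ for every $R\in[E_0'(\rho^*),C)$.
\item Every capacity-achieving horizon-free scheme, even with common randomness, has $\Pr(K_n=0)\geq2^{-nE^*-o(n)}$, and for every $\rho>0$,
\begin{align*}
\Expt2^{-\rho K_n}\geq2^{-n\min\{E_0(\rho),E^*\}-o(n)}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
We have $E_0(1)=-\log\frac{1+2^{-D}}{2}\leq D/2<E^*$. Thus $\rho^*>1$, and the threshold $E_0'(\rho^*)$ always lies below the critical rate. On the other hand, $\mu(1/3)>2D/3$ gives $E^*<\mu(1/3)$, and $\mu(1/3)$ is Berlekamp's zero-rate exponent \cite{berlekamp,burn22}. Achieving capacity without a horizon therefore has a strictly positive price for the first bits. For $p=0.1$, the capacity is $0.531$, the critical rate is $0.189$ and the threshold is about $0.042$, while $E^*\approx0.545$ and $\mu(1/3)\approx0.642$.
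\end{remark}

\begin{theorem}\label{thm:dmc}
Let $W$ be a DMC with $E_0(1)<C$. There exists $\rho_0>0$ such that $E_0$ is strictly concave on $[0,\rho_0]$ and $E_0(\rho_0)\leq E_0(1)/2$. For any such $\rho_0$, there is a horizon-free scheme with
\begin{align*}
\Expt2^{-\rho K_n}\leq2^{-nE_0(\rho)+o(n)}\qquad\text{for every }\rho\in(0,\rho_0].
\end{align*}
For this scheme, $-\frac1n\log\Pr(K_n<nR)\to\Esp(R)$ for every $R$ in the nonempty interval $(E_0(\rho_0)/\rho_0,C)$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:dmc} allows zero transition probabilities, and optimal input distributions that change with the rate. We do not claim that its interval is the largest possible. Likewise, Theorem~\ref{thm:bsc} determines all the moment exponents, but not the best tail exponent at each individual rate below its threshold. Unlike PM, our schemes are not known to be computationally efficient.
\end{remark}

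\section{Proof of Main Results}\label{sec:proof}
\subsection{Proof Sketch}
The transmitter has two tasks that compete. To deliver new bits, it must split the most likely cell among the input letters. To protect old bits, it must make that cell look different from its rivals, which is best done by not splitting it. A wrong decision between two cells whose roots diverge at depth $k$ costs about the smaller of their two likelihoods, and we want that cost to be at most $2^{\rho k-tF(\rho)}$ for every $\rho$. We record each such requirement as a term, and take a soft maximum over all terms and all $\rho$. The tree is small enough for the soft maximum to be nearly linear over one step, while staying within $o(t)$ of the true maximum. The choice of inputs thus reduces to a single-letter problem in which each cell carries a weight.

For a pair of cells, we bound the smaller score by $\alpha$ times the larger plus $1-\alpha$ times the smaller. If no cell has weight above $1-\alpha$, we give each cell a single letter and balance the weights among the letters. Otherwise one cell dominates and must be split. The key point is that a dominant cell cannot be the smaller member of a pair of unrelated cells. In each such pair, its rival then carries the larger coefficient $1-\alpha$. We place all rivals on one letter, and their decay pays for these pairs while the dominant cell goes on delivering bits. On the BSC the two cases yield the exponents $\mu(\alpha)$ and $(1-\alpha)D$, and equating them gives \eqref{eq:Estar}. The converse forces any scheme through the same two situations in turn.

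\subsection{Detailed Proof}
During step $t$, let
\begin{align*}
\phi_j(\rho)\dfn tF(\rho)-\rho k_{j+1}-j\Lambda_t ,
\end{align*}
so that
\begin{align}\label{eq:phi}
\phi_{j-1}(\rho)-\phi_j(\rho)=\rho b_j+\Lambda_t .
\end{align}
For cells $v,w$, let $j(v,w)$ be the generation of their last common ancestor, counting a cell as its own ancestor. Their roots agree on the first $k_{j(v,w)}$ bits. To each set $\{v,w\}$ of one or two cells we attach a \emph{term}. With $j=j(v,w)$, its value is
\begin{align*}
T_{vw}(\rho)\dfn\phi_j(\rho)+\begin{cases}
a_v(\rho),&v=w,\\
(1-\alpha)a_v(\rho)+\alpha m_w,&w\text{ is a proper descendant of }v,\\
(1-\alpha)m_v+\alpha m_w,&v,w\text{ are unrelated and }m_v\leq m_w.
\end{cases}
\end{align*}
Here \emph{unrelated} means that neither cell descends from the other. Since $\alpha\leq1/2$, the third expression is the smaller of the two values obtained by ordering $v$ and $w$ either way.

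Let $\Omega$ be the set of pairs (term, $\rho$), with the counting measure on terms and the uniform probability measure on $[0,\rho_0]$. The \emph{potential} $\Psi_t$ is $S_{\eta_t}(T)$, evaluated just after the opening of step $t$. It is a function of $y^{t-1}$, and $\Psi_1=O(1)$. It equals $-\infty$ only on histories of zero probability, where the selection is immaterial. The penalties $\Lambda_t$ make opening almost free.

\begin{lemma}\label{lem:open}
A round of opening in step $t$ increases $S_{\eta_t}(T)$ by at most $\eta_t^{-1}\log(1+t^{-2})$.
\end{lemma}
The proof is in the appendix.

Let $\Gamma$ be the Gibbs distribution associated with $\Psi_t$. Each term is $\phi_j$ plus a convex combination of scores, and we average its coefficients over $\Gamma$ as follows. Let $u_v$ be the expected coefficient of $m_v$. Let $d_v$ be the measure on $[0,\rho_0]$ for which $d_v(A)$ is the expectation of the coefficient of $a_v(\rho)$ times the indicator of $\rho\in A$. The measure $d_v$ has no atoms. The \emph{weights} $\pi_v\dfn u_v+d_v([0,\rho_0])$ sum to $1$.

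Put $\omega_t\dfn\max\{\omega,1/t\}$. Given the selected distributions, define
\begin{align}\label{eq:G}
\ell_v(\rho,y)\dfn\log\|\omega_t(y|\cdot)\|_{P_v,\nu+\rho},\qquad
G(y)\dfn\Expt_\Gamma F(\rho)+\sum_v\Big(u_v\ell_v(0,y)+\int\ell_v(\rho,y)\,d_v(d\rho)\Big).
\end{align}
Note that $-\log t\leq\ell_v\leq0$, so $G\leq F^*$. We say that $v$ \emph{sends} $x$ if $P_v$ is the point mass at $x$. The contribution of $v$ to the sum in \eqref{eq:G} is then $\pi_v\log\omega_t(y|x)$.

\begin{lemma}\label{lem:step}
$\Psi_{t+1}\leq\Psi_t+G(y_t)+O\big(t^{-1/3}\log^2(t+1)\big)$.
\end{lemma}
\begin{proof}
First update the likelihoods and replace $tF$ by $(t+1)F$, keeping $\eta_t$ and $\Lambda_t$. By \eqref{eq:round}, applied to each level, $a_v(\rho)$ increases by at most $\ell_v(\rho,y_t)+O(1/t)$. For unrelated cells, keeping the old order gives an upper bound on the new term. Each term therefore increases by at most $\Delta+O(1/t)$, where $\Delta$ is $F(\rho)$ plus the corresponding convex combination of the $\ell_v$. We have $\Delta\in[-\log t,F^*]$ and $\Expt_\Gamma\Delta=G(y_t)$. By Lemma~\ref{lem:soft}(i), the soft maximum increases by at most $G(y_t)+O(t^{-1/3}\log^2(t+1))$.

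Replacing $\Lambda_t$ by $\Lambda_{t+1}$ increases no term. Replacing $\eta_t$ by $\eta_{t+1}$ costs at most $t^{-2/3}$ times the logarithm of the number of terms, by Lemma~\ref{lem:soft}(ii). This is $O(t^{-1/3}\log^{4/3}(t+1))$ by Lemma~\ref{lem:size}. Finally, the opening of step $t+1$ costs $O(t^{-5/3}\log(t+1))$ by Lemmas~\ref{lem:size} and~\ref{lem:open}.
\end{proof}

Given numbers $\gamma_t\geq0$, we say that a selection rule has \emph{slack} $\gamma_t$ if, after every history of length $t-1$,
\begin{align*}
\max_yG(y)\leq\gamma_t\quad(\text{when }\nu=0),\qquad\qquad\log\sum_y2^{G(y)}\leq\gamma_t\quad(\text{when }\nu=1).
\end{align*}
Every rule has bounded slack, so finitely many initial steps can be ignored below.

\begin{lemma}\label{lem:decode}
Suppose the selection rule has slack $\gamma_t$. There is a sequence $A_n=\sum_{t\leq n}\gamma_t+O(n^{2/3}\log^2n)$ such that for all $n\geq2$ and $\rho\in(0,\rho_0]$,
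\begin{align*}
e_n+\rho K_n&\geq nF(\rho)-A_n&&\text{on the adversarial channel},\\
\log\Expt2^{-\rho K_n}&\leq-nF(\rho)+A_n&&\text{on a DMC}.
\end{align*}
\end{lemma}
\begin{proof}
Let $v$ be the cell chosen by the decoder, let $w$ be the cell containing the message, and let $j=j(v,w)$. Then $K_n\geq k_j$. By \eqref{eq:am} and the choice of $v$, all scores of $v$ and $w$ are at least $m_w$. So their term is at least $m_w+\phi_j(\rho)$.

By Lemma~\ref{lem:size}, $\phi_j$ has Lipschitz constant $O(n\log n)$. Restricting the integral that defines $\Psi_{n+1}$ to this term, and to an interval of length $\rho_0/n$ containing $\rho$, gives
\begin{align*}
\Psi_{n+1}\geq m_w+\phi_j(\rho)-O(n^{1/3}\log n).
\end{align*}
Let $g$ be the generation of $w$, and put $\bar m_w\dfn m_w+g\Lambda_{n+1}$. By Lemma~\ref{lem:size}, each of $b_j$, $j\Lambda_{n+1}$ and $g\Lambda_{n+1}$ is $O(n^{2/3}\log^2n)$. Hence
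\begin{align}\label{eq:terminal}
\bar m_w+nF(\rho)-\rho K_n\leq\Psi_{n+1}+O(n^{2/3}\log^2n).
\end{align}

On the adversarial channel, $\bar m_w\geq-e_n$, and the claim follows by summing Lemma~\ref{lem:step} over $t$.

On a DMC, $2^{\bar m_w}$ is the joint probability that the output is $y^n$ and the message lies in $w$. Exponentiating \eqref{eq:terminal}, and summing over the cells (Lemma~\ref{lem:size}) and over $y^n$, we get
\begin{align*}
\Expt2^{-\rho K_n}\leq2^{-nF(\rho)+O(n^{2/3}\log^2n)}\sum_{y^n}2^{\Psi_{n+1}}.
\end{align*}
Now apply Lemma~\ref{lem:step} and the slack bound to the sums over $y_n,y_{n-1},\ldots,y_1$ in turn.
\end{proof}

It remains to find selection rules with small slack. They all rest on the following dichotomy.

\begin{lemma}\label{lem:dich}
At every step $t$, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\pi_v\leq1-\alpha+1/t$ for all cells $v$.
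\item There is a cell $v$, called the \emph{leader}, for which $\beta\dfn1-\pi_v$ satisfies $\beta<\alpha$ and
\begin{align}\label{eq:leader}
\Expt_\Gamma F(\rho)\leq\int F(\rho)\,d_v(d\rho)+\frac{\beta F^*}{1-\alpha}.
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\pi_v>1-\alpha+1/t$, and let $g$ be the generation of $v$. In every term other than $T_{vv}$, the cell $v$ has coefficient at most $1-\alpha$. So $T_{vv}$ has $\Gamma$-probability greater than $1/t$.

Suppose that some cell $w$ unrelated to $v$ has $m_w\geq m_v$. Then $j(v,w)\leq g-1$, and \eqref{eq:am} and \eqref{eq:phi} give, for every $\rho$,
\begin{align*}
T_{vw}(\rho)\geq m_v+\phi_{g-1}(\rho)\geq T_{vv}(\rho)+\Lambda_t .
\end{align*}
The probability of $T_{vv}$ would then be at most $2^{-\eta_t\Lambda_t}<1/t$, a contradiction.

Thus, whenever $m_v$ occurs in a term, it has coefficient $\alpha$, and another cell has coefficient $1-\alpha$. It follows that $u_v\leq\alpha\beta/(1-\alpha)$. Since the coefficients in each term sum to $1$, we have $\Expt_\Gamma F\leq\int F(\rho)\,d_v(d\rho)+(u_v+\beta)F^*$, and \eqref{eq:leader} follows.
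\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
(i) Take $F=\tau$, $\rho_0=\rho_q$ and $\alpha=\tau_q$, so that $F^*=\alpha$. We give a rule with slack $1/t$ for $t>1/\alpha$.

In case (a), apply Lemma~\ref{lem:partition} with $a=\alpha-1/t$, and let different classes send different letters. There are enough letters, because $\alpha=1/3$ when $q=2$. Every output then disagrees with cells of total weight at least $\alpha-1/t$, so $G(y)\leq1/t$.

In case (b), all cells other than the leader $v$ send $0$. The leader gives probability $r$ to the letter $0$, and probability $r'=(1-r)/(q-1)$ to each other letter. Define
\begin{align*}
f(z)\dfn\int\Big[\tau(\rho)+\rho\log\big(z+(1-z)2^{-1/\rho}\big)\Big]d_v(d\rho),\qquad\xi\dfn\frac{\alpha\beta}{1-\alpha}=\frac{q-1}{q}\,\beta .
\end{align*}
The function $f$ is continuous and concave on $[0,1]$, with $f(1/q)=0$. Therefore $f(r)+(q-1)f(r')\leq0$. By \eqref{eq:leader} and $\ell_v(0,y)\leq0$,
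\begin{align*}
G(0)\leq\xi+f(r),\qquad G(y)\leq\xi-\beta+f(r')\quad(y\neq0).
\end{align*}
Choose the smallest $r\in[0,1/q]$ with $f(r)\geq-\xi$. For $y\neq0$ we get
\begin{align*}
G(y)\leq\xi-\beta+\frac{\xi}{q-1}=0.
\end{align*}
If $r>0$, then $f(r)=-\xi$, so $G(0)\leq0$. If $r=0$, the leader does not use the letter $0$, so $G(0)\leq F^*-\pi_v\leq2\alpha-1\leq0$.

Lemma~\ref{lem:decode} now gives
\begin{align*}
K_n\geq\frac{n\tau(\rho)-e_n-O(n^{2/3}\log^2n)}{\rho}\qquad\text{for all }\rho\in(0,\rho_q].
\end{align*}
We always have $\tau(\rho)/\rho\leq\log q$, and $\tau(\rho)/\rho=\log q-O(1/n)$ at $\rho=1/\log n$. So for large $n$, restricting the supremum that defines $C_q$ to $\rho\geq1/\log n$ lowers it by only $O(1/n)$. This proves (i).

(ii) Let $t=\lfloor(1-\tau_q)n\rfloor$, so that $(1-1/q)t\leq\tau_qn$. By assumption, the messages with first bit $0$ produce at least $q^t2^{-o(t)}$ distinct error-free output sequences of length $t$.

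Fix a message $\theta'$ with first bit $1$. If the outputs are drawn uniformly at random, the number of them that disagree with the inputs of $\theta'$ is binomial with parameters $t$ and $1-1/q$. So only an exponentially small fraction of all sequences $y^t$ have more than $\delta n$ disagreements. For large $n$, some $y^t$ is therefore error-free for a message $\theta$ with first bit $0$, and has at most $\delta n$ errors for $\theta'$.

Extend $y^t$ to length $n$ by copying the inputs of $\theta'$. This adds no errors for $\theta'$, and at most $n-t\leq\delta n$ errors for $\theta$. On the resulting sequence, the first decoded bit is wrong for one of the two messages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bsc}]
(i) Take $F=E_0$, $\rho_0=\rho^*$ and $\alpha=\alpha_p$, so that $F^*=E^*$. Let $t>\max\{1/p,1/\alpha\}$, so that $\omega_t=W$.

In case (a), since $\alpha<1/3$, Lemma~\ref{lem:partition} divides the cells into two classes, each of weight at least $\alpha-1/t$. Let them send $0$ and $1$. Then
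\begin{align*}
\log\sum_y2^{G(y)}\leq E^*-\mu(\alpha-1/t)=O(1/t).
\end{align*}

In case (b), all cells other than the leader $v$ send $0$. The difference $G(1)-G(0)$ is continuous in $P_v(1)$. It is negative at $P_v(1)=0$, and positive at $P_v(1)=1$ because $\pi_v>1/2$. Choose $P_v$ so that it vanishes. Then
\begin{align*}
\log\sum_y2^{G(y)}=1+\tfrac12\big(G(0)+G(1)\big).
\end{align*}
For a cell $w$, put $\bar\ell_w(\rho)\dfn1+\frac12(\ell_w(\rho,0)+\ell_w(\rho,1))$. If $w\neq v$, then $\bar\ell_w=1+\log\sqrt{p\bar p}=-D$. For the leader, write $\sigma=1+\rho$. The two numbers $\sum_xP_v(x)W(y|x)^{1/\sigma}$, $y=0,1$, add up to $p^{1/\sigma}+\bar p^{1/\sigma}$. By concavity of the logarithm,
\begin{align*}
\bar\ell_v(\rho)\leq1+\sigma\log\frac{p^{1/\sigma}+\bar p^{1/\sigma}}{2}=-E_0(\rho).
\end{align*}
Using $E_0(0)=0$, and then \eqref{eq:leader} and \eqref{eq:Estar},
\begin{align*}
\log\sum_y2^{G(y)}\leq\Expt_\Gamma F-\int E_0(\rho)\,d_v(d\rho)-\beta D\leq\beta\Big(\frac{E^*}{1-\alpha}-D\Big)=0.
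\end{align*}

The slack is thus $O(1/t)$, and Lemma~\ref{lem:decode} gives the moment bound for $\rho\leq\rho^*$. For larger $\rho$ it follows from $2^{-\rho K_n}\leq2^{-\rho^*K_n}$. If $R\geq E_0'(\rho^*)$, the supremum that defines $\Esp(R)$ is attained in $[0,\rho^*]$. So \eqref{eq:markov} and Lemma~\ref{lem:sp} give the stated exponent. In particular, the scheme is capacity-achieving.

(ii) Let $R=E_0'(\rho)\in(0,C)$. Conditioned on the common randomness and on all but the first $\lceil nR\rceil$ message bits, the scheme is a block code. By \eqref{eq:markov} and Lemma~\ref{lem:sp},
\begin{align*}
\Expt2^{-\rho K_n}\geq2^{-n(\rho R+\Esp(R))-o(n)}=2^{-nE_0(\rho)-o(n)}.
\end{align*}
Since also $\Expt2^{-\rho K_n}\geq\Pr(K_n=0)$, it remains to bound the latter probability.

Write $\alpha=\alpha_p$. For letters $x,x'$, let $U_{xx'}$ be the output distribution proportional to $W(\cdot|x)^\alpha W(\cdot|x')^{1-\alpha}$. For $x\neq x'$, let $D_0$ and $D_1$ be its divergences from $W(\cdot|x)$ and $W(\cdot|x')$ respectively. Then $D_0>D_1$ and $\alpha D_0+(1-\alpha)D_1=\mu(\alpha)$. Choose $\kappa\in(0,1)$ with
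\begin{align}\label{eq:kappa}
(1-\kappa)D_0=\kappa D+(1-\kappa)D_1.
\end{align}
Averaging the two sides with weights $\alpha$ and $1-\alpha$ shows, by \eqref{eq:Estar}, that both equal $E^*$.

Let $t=\lfloor\kappa n\rfloor$, and let $V$ be the common randomness. We define three laws for $(V,\theta,\theta',Y^n)$.
\begin{itemize}
\item Under $\mathsf P_0$, the messages $\theta,\theta'$ are independent of each other and of $V$, and are uniform subject to having first bits $0$ and $1$ respectively. The message $\theta$ is transmitted. Let $p_0(y^t|V)$ be the resulting conditional law of $Y^t$.
\item Under $\mathsf P_1$, the pair $(V,\theta')$ has the same law, but $\theta'$ is transmitted. Then $\theta$ is drawn from $\mathsf P_0(\cdot|V,Y^t)$.
\item The law $\mathsf P_*$ agrees with $\mathsf P_0$ up to time $t$. Each later output is drawn from $U_{xx'}$, where $x,x'$ are the current inputs of $\theta,\theta'$.
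\end{itemize}
Let $Z_0$ and $Z_1$ be the sums over times $i>t$ of $\log\frac{U_{xx'}(Y_i)}{W(Y_i|x)}$ and $\log\frac{U_{xx'}(Y_i)}{W(Y_i|x')}$ respectively. Let $L'$ be the likelihood of $Y^t$ given $(V,\theta')$ when $\theta'$ is transmitted. Then
\begin{align}\label{eq:RN}
\log\frac{d\mathsf P_*}{d\mathsf P_0}=Z_0,\qquad\log\frac{d\mathsf P_*}{d\mathsf P_1}=\log\frac{p_0(Y^t|V)}{L'}+Z_1.
\end{align}
Fix $\eps>0$. Under $\mathsf P_*$, the increments of $Z_b$ are bounded, with conditional mean $0$ or $D_b$. By Chebyshev's inequality for martingales, $Z_b\leq(n-t)D_b+\eps n$ for $b=0,1$, with probability tending to $1$.

Since the scheme is capacity-achieving, Fano's inequality gives $I(\Theta;Y^t|V)\geq tC-o(t)$. As $H(Y^t|\Theta,V)=th(p)$, we get $H(Y^t|V)\geq t-o(t)$. Conditioning on the first message bit loses at most one bit on average, and both conditional entropies are at most $t$. So $H(Y^t|V)\geq t-o(t)$ also holds under $\mathsf P_0$. Hence the law of $(V,\theta',Y^t)$ under $\mathsf P_0$ has divergence $o(t)$ from the law $\mathsf U$ in which $Y^t$ is uniform and independent of $(V,\theta')$. By data processing, an event whose $\mathsf U$-probability is exponentially small in $t$ has vanishing $\mathsf P_0$-probability. This applies to
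\begin{align*}
\big\{p_0(Y^t|V)>2^{-t+\eps t}\big\}\qquad\text{and}\qquad\big\{L'<2^{-t(1+D)-\eps t}\big\}.
\end{align*}
Indeed, the first event has $\mathsf U$-probability at most $2^{-\eps t}$. For the second, $\log L'$ is under $\mathsf U$ a sum of $t$ bounded i.i.d.\ variables with mean $-(1+D)$.

Together with \eqref{eq:kappa}, these bounds show that both quantities in \eqref{eq:RN} are at most $n(E^*+4\eps)$, with $\mathsf P_*$-probability tending to $1$. For some $b\in\{0,1\}$, the first decoded bit differs from $b$ with $\mathsf P_*$-probability at least $1/2$. For large $n$, it then differs from $b$ with $\mathsf P_b$-probability at least $\frac13 2^{-n(E^*+4\eps)}$. Under $\mathsf P_b$, the pair $(V,Y^n)$ has its actual law given that the first message bit is $b$. Thus $\Pr(K_n=0)\geq\frac16 2^{-n(E^*+4\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dmc}]
We first show that $\rho_0$ exists. The function $E_0$ is definable in the real exponential field, which is o-minimal \cite{wilkie}. Hence on some interval $(0,\rho_1)$ it is twice differentiable, and $E_0''$ is either negative throughout or nonnegative throughout \cite{dries}. In the second case, convexity gives $E_0(\rho,P)\geq\rho C$ for some $\rho>0$ and some $P$. The function $E_0(\cdot,P)$ is concave and analytic, with initial slope at most $C$, so it must be linear with slope $C$. This contradicts $E_0(1)<C$. Thus $E_0$ is strictly concave near $0$, and every small enough $\rho_0$ qualifies. Strict concavity also gives $E_0(\rho_0)/\rho_0<C$.

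Take $F=E_0$ and $\alpha=1/2$. We give a rule with slack $o(1)$. Let $Q$ attain $E_0(1)$. We let certain cells send independent random letters with law $Q$, and bound the expectation of $\sum_y2^{G(y)}$. The rule then selects letters that do at least as well as this expectation. All $o(1)$ terms below are uniform over histories.

In case (a), every cell sends a random letter. Put $\sigma_t=(1/2+1/t)^{-1}$. Since $\pi_v\leq1/\sigma_t$, Jensen's inequality gives $\sum_xQ(x)\omega_t(y|x)^{\pi_v}\leq\|\omega_t(y|\cdot)\|_{Q,\sigma_t}^{\pi_v}$. The expectation is therefore at most
\begin{align*}
2^{F^*}\sum_y\|\omega_t(y|\cdot)\|_{Q,\sigma_t}=2^{F^*-E_0(1)+o(1)}\leq2^{o(1)}.
\end{align*}

In case (b), let $g$ be the generation of the leader $v$. Let $\rho_v$ maximize $\phi_g$ on $[0,\rho_0]$, and let $P_v$ attain $E_0(\rho_v)$. The other cells send random letters. Their weights are below $1/2$, so by the same use of Jensen's inequality they contribute a factor of at most $\|\omega_t(y|\cdot)\|_{Q,2}^\beta$ to the expectation of $2^{G(y)}$. Apply H\"older's inequality to the sum over $y$, with the weights $\beta$, $u_v$ and $d_v$, which add up to $1$. The logarithm of the expectation is then at most
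\begin{align*}
\Expt_\Gamma F-\beta E_0(1)-\int E_0(\rho,P_v)\,d_v(d\rho)+o(1)
&\leq\int\big[E_0(\rho)-E_0(\rho,P_v)\big]\,d_v(d\rho)+o(1)\\
&\leq2C\int|\rho-\rho_v|\,d_v(d\rho)+o(1).
\end{align*}
The first inequality uses \eqref{eq:leader} and $2F^*\leq E_0(1)$. The second holds because both functions in the bracket are $C$-Lipschitz and agree at $\rho_v$.

It remains to show that $d_v$ concentrates at $\rho_v$. Fix $\eps>0$. By strict concavity and compactness, there is $\chi>0$ such that
\begin{align*}
2E_0\Big(\frac{\rho+\rho'}{2}\Big)\geq E_0(\rho)+E_0(\rho')+\chi\qquad\text{whenever }\rho,\rho'\in[0,\rho_0],\ |\rho-\rho'|\geq\eps.
\end{align*}
Since $\rho_v$ is a maximizer, $\phi_g(\rho)\leq\phi_g(\rho_v)-\chi t$ whenever $|\rho-\rho_v|\geq\eps$. On an interval of length $\rho_0/t$ containing $\rho_v$, we have $\phi_g(\rho)\geq\phi_g(\rho_v)-O(\log t)$. By \eqref{eq:am}, each finite term containing $a_v(\rho)$ equals $\phi_g(\rho)$ plus a constant, up to an error of at most $\rho_0b_g=o(t)$. Given such a term, the $\Gamma$-probability of $|\rho-\rho_v|\geq\eps$ is therefore at most $t\,2^{-\eta_t(\chi t-o(t))}$, which tends to $0$. As $\eps$ is arbitrary, the slack is $o(1)$.

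Lemma~\ref{lem:decode} now gives the moment bound. If $R>E_0(\rho_0)/\rho_0$, then $E_0(\rho)-\rho R<0$ for all $\rho\geq\rho_0$. So the supremum that defines $\Esp(R)$ is attained in $[0,\rho_0]$, and \eqref{eq:markov} and Lemma~\ref{lem:sp} complete the proof.
\end{proof}

\appendix

\begin{proof}[Proof of Lemma~\ref{lem:size}]
A cell created in round $i$ of a step has generation at least $i$, and consists of a single level with at least $2^i$ words. So step $t$ has at most $2+\log t$ rounds.

In step $t$, a likelihood is determined by a joint type of $t-1$ symbol pairs. A cell therefore has at most $t^{|\cX||\cY|}$ levels. It loses words in at most one round of the step, and fewer than $2t$ from each level. This bounds its number of children.

Suppose a cell of generation $g$ is created in step $t_0$, and has a child in step $t_1\leq n$. It starts with one level of $2^{b_g}$ words. By \eqref{eq:round}, the size of its smallest level drops by a factor of at most $2n|\cX|$ in each step. Hence $2^{b_g}(2n|\cX|)^{-(t_1-t_0)}<2n$, which gives
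\begin{align*}
b_g\leq(t_1-t_0+1)\log(2n|\cX|).
\end{align*}
Summing over the proper ancestors of a cell of generation $g$ yields $g^3\leq(n+g)\log(2n|\cX|)$. Thus $g=O((n\log n)^{1/3})$. Up to step $n$ each cell has at most $2n^{2+|\cX||\cY|}$ children, and the bound on the number of cells follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
Removing words increases no score, so it increases no existing term. Below, unprimed cells are those that existed before the round, and their scores and terms are evaluated before the round. A prime denotes a new child.

If $v$ has generation $g$ and its child $v'$ has root $s$, then
\begin{align}\label{eq:child}
m_{v'}=\log L(s)-\nu k_{g+1}-(g+1)\Lambda_t\leq m_v-\Lambda_t\leq a_v(\rho)-\Lambda_t.
\end{align}
The \emph{source} of a new term is the old term obtained by replacing each new cell in it by its parent. We claim that every new term is at most its source minus $\alpha\Lambda_t$, for every $\rho$. There are four cases.
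\begin{itemize}
\item The term of $\{v'\}$. By \eqref{eq:am} and \eqref{eq:phi}, it is at most $m_{v'}+\phi_g$. Now use \eqref{eq:child}.
\item The terms of $\{v,v'\}$, and of $\{v',v''\}$ for two children of $v$. Each is at most $\phi_g$ plus a convex combination of two scores that do not exceed $a_v(\rho)$. One of these is the score of a new cell, and its coefficient is at least $\alpha$.
\item The terms of $\{v,w'\}$, $\{v',w\}$ and $\{v',w'\}$, where $w$ is a proper descendant of $v$. The last common ancestor is still $v$. The first term has the same form as its source, with $m_{w'}$ in place of $m_w$. In the other two the cells are unrelated. We bound these terms by giving $m_{v'}$ the coefficient $1-\alpha$, and use \eqref{eq:child}.
\item The terms of $\{v,w'\}$, $\{v',w\}$ and $\{v',w'\}$, where $v$ and $w$ are unrelated. The new pairs are unrelated and have the same last common ancestor. We bound each term using the order in its source, and use \eqref{eq:child}.
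\end{itemize}
This proves the claim. By Lemma~\ref{lem:size}, each old term is the source of at most
\begin{align*}
\big(1+2t^{1+|\cX||\cY|}\big)^2\leq(t+1)^{2|\cX||\cY|+6}
\end{align*}
new terms. Since $2^{-\alpha\eta_t\Lambda_t}=(t+1)^{-2|\cX||\cY|-8}$, the integral of $2^{\eta_tT}$ grows by a factor of at most $1+t^{-2}$.
\end{proof}

\end{document}
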